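# Superfluid/ferromagnet/superfluid-junction beyond mean-field theory: a π-phase that persists up to the superfluid transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the π-phase of a polarized superfluid Fermi gas without the mean-field approximation. Kashimura, Tsuchiya, and Ohashi found numerically, within mean-field theory, that excess atoms trapped at a nonmagnetic barrier sustain this phase up to $0.22T_{\rm c}$. We consider the same attractive Hubbard model, in any dimension $d\ge2$ and for any $U>3t$, with a spin-independent superlattice potential that has a phase slip at its center. For a sufficiently deep superlattice, we prove that the excess atoms magnetize the slip and that the exact free energy favors the phase difference π by an amount proportional to the junction area. This holds up to any prescribed multiple of the pair hopping energy, which sets $T_{\rm c}$. Pairing fluctuations are fully included. We also determine the much higher temperature at which the junction loses its magnetization.

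## I. Introduction

In superfluid Fermi gases [1], one can choose the pairing interaction, the external potential, and the populations $N_\uparrow,N_\downarrow$ of the two pseudospin states [2]. Phenomena known from superconductivity can thus be rebuilt under controlled conditions. An example is the π-phase of a ferromagnetic Josephson junction, in which the order parameter has opposite signs on the two sides [3].

Kashimura, Tsuchiya, and Ohashi proposed to form such a superfluid/ferromagnet/superfluid (SFS)-junction by letting the $\Delta N=N_\uparrow-N_\downarrow$ excess atoms collect at a nonmagnetic barrier [4], and also considered a ring geometry [5]. In Ref. [6], they solved the Bogoliubov-de Gennes equations for a two-dimensional Hubbard model at $U=4t$ and found that the π-phase gives way to the 0-phase at $0.22T_{\rm c}$. Pairing fluctuations were neglected, and the temperature at which the junction itself disappears was left open. We know of no later treatment of this junction that includes the fluctuations.

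Related mechanisms are well known. Tunneling through a localized spin reverses the Josephson coupling [7], and in a clean single-channel junction the sign alternates with the electron number [8]. Extended π-junctions have been studied for ferromagnetic insulators [9] and correlated barriers [10]. These calculations treat the leads as BCS superconductors. Sign changes also arise from pairing between even and odd orbitals [11], and at hole-rich stripes in antiferromagnets [12]. Our junction draws on these ideas.

In this paper, we prove that the π-phase exists at finite temperatures in the full Hubbard model, and that it can extend over the whole superfluid temperature range. We keep the Hamiltonian of Ref. [6], with uniform $t$ and $U$, and choose a different spin-independent potential. The proof has two parts. The first reduces the model to one of pairs, with an error proportional to the volume. The second bounds the cost of a wrong phase difference from below, in proportion to the junction area. Together they give a result valid for any number of channels.

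## II. Formalism

### A. Model

We consider

$$H=-t\sum_{\langle i,j\rangle,\sigma}\left[c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}\right]-U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_{i,\sigma}(V_i-\mu)n_{i\sigma}.\tag{1}$$

Here $i=(x,\mathbf y)$ runs over $M$ sites, with $x=\pm\frac12,\pm\frac32,\dots,\pm(2w+\frac12)$, $w\ge1$, and $\mathbf y\in\{0,1,\dots,2L\}^{d-1}$. We write $s_i=n_{i\uparrow}-n_{i\downarrow}$ and $P_i=c_{i\downarrow}c_{i\uparrow}$. We set $\mu=-U/2$, so that the interaction and $\mu$ combine into $(U/2)\sum_i s_i^2$.

A site is called *low* if $|x|-\frac12$ and all components of $\mathbf y$ are even, and *high* otherwise. The potential is

$$V_i=\begin{cases}W&(i\ \text{high}),\\ z_it^2/W+Jv_i&(i\ \text{low}),\end{cases}\qquad \epsilon=\frac tW,\qquad J=\frac{2\epsilon^2t^2}{U},\tag{2}$$

where $z_i$ is the number of high neighbors of $i$. The numbers $v_i$ are arbitrary subject to $|v_i|\le\bar v$. They describe a trap and control the filling.

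Equation (2) is a period-two superlattice with a slip at $x=0$. The low sites form $N_c=(L+1)^{d-1}$ rows along $x$. In each row, the two sites $x=\pm\frac12$ are adjacent, and we call them a *dimer*. The other $2w$ low sites of the row belong to the left and right *wells*. A *cluster* is a dimer or a single well site. We put $\zeta_i=+1$ for $x<0$ and $\zeta_i=-1$ for $x>0$.

We fix $\Delta N=N_c$, that is, one excess atom per row. To impose a phase difference $\theta$, we add to $H$ the pair sources

$$H_\theta=-\eta J\sum_{\rm rows}\left[P_l^\dagger+e^{i\theta}P_r^\dagger+{\rm h.c.}\right],\tag{3}$$

where $l$ and $r$ are the outermost low sites of the row. The exact free energy at fixed $\Delta N$ is denoted by $F(\theta)$. We take $k_{\rm B}=1$, $\beta=1/T$, and $0\le T\le\kappa J$ with $\kappa$ arbitrary but fixed. It is convenient to add also $-h(\Delta N-N_c)$, which vanishes in the sector considered. Below, $H$ includes both additions.

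We use local unitary transformations of the standard strong-coupling type [13]. A *local sum of size* $a$ is a sum of even operators of bounded range and norm at most $a$, with a bounded number of terms at each site. Its norm is $O(aM)$. The commutator of local sums of sizes $a$ and $a'$ is a local sum of size $O(aa')$. For anti-Hermitian $S$, the Taylor remainder of $e^SAe^{-S}$ at order $n$ has norm at most $\|{\rm ad}_S^nA\|/n!$. In this section, all constants are independent of $M$, and $\epsilon$ is small.

### B. Elimination of the high sites

Write $H=WN_{\rm h}+K_0+H_1$. Here $N_{\rm h}$ counts the atoms on high sites, $K_0$ is the hopping between low and high sites, and $H_1$ is a local sum of size $O(1)$. Let

$$S_1=\epsilon\sum_{\langle i,a\rangle,\sigma}\left(c^\dagger_{i\sigma}c_{a\sigma}-{\rm h.c.}\right),$$

with $i$ low and $a$ high. Since $[S_1,WN_{\rm h}]=-K_0$,

$$\begin{aligned}e^{S_1}He^{-S_1}={}&WN_{\rm h}+H_1+\tfrac12[S_1,K_0]+\tfrac13[S_1,[S_1,K_0]]\\&+[S_1,H_1]+\tfrac12[S_1,[S_1,H_1]]+O(\epsilon^3M).\end{aligned}\tag{4}$$

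A commutator with $S_1$ replaces one low-site operator by high-site operators, or conversely, and preserves normal order. Terms with no high-site operator therefore come only from $H_1$, $\frac12[S_1,K_0]$, and $\frac12[S_1,[S_1,H_1]]$.

The second of these gives a hopping $-\epsilon t$ between low sites with a common high neighbor. It also gives the shift $-z_it^2/W$, which Eq. (2) cancels. Up to $O(\epsilon^3M)$, the terms with no high-site operator thus sum to

$$H_{\rm low}=H_0+\epsilon K+\epsilon^2X.\tag{5}$$

Here $H_0$ is the sum of the Hamiltonians of isolated clusters, and $K$ is the hopping, of amplitude $-t$, between neighboring clusters. The local sum $X$ has size $O(1)$. It contains the sources, the potential $v_i$, and terms of the forms $c^\dagger_{j\sigma}c_{i\sigma}$ and $c^\dagger_{j\sigma}c_{i\sigma}n_{i,-\sigma}$ together with their adjoints.

Apart from $WN_{\rm h}$, the remaining terms are of two kinds, and both have zero expectation when $N_{\rm h}=0$. Those of size $O(1)$ act on high sites only and are bounded below by $-CN_{\rm h}$. The others can be written as $c^\dagger_{a\sigma}Y+Y^\dagger c_{a\sigma}$ with $\|Y\|=O(\epsilon)$. To these we apply

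$$A^\dagger Y+Y^\dagger A\ge-\lambda A^\dagger A-\lambda^{-1}Y^\dagger Y\qquad(\lambda>0),\tag{6}$$

with $\lambda$ a small fixed multiple of $W$. This gives

$$e^{S_1}He^{-S_1}\ge H_{\rm low}+\tfrac12WN_{\rm h}-C\epsilon^3M.\tag{7}$$

### C. Elimination of broken pairs

Label the left and right sites of a dimer by 1 and 2. Its Hamiltonian at $h=0$ is

$$H_{\rm d}=\frac U2(s_1^2+s_2^2)-t\sum_\sigma\left(c^\dagger_{1\sigma}c_{2\sigma}+{\rm h.c.}\right).$$

With $R=\sqrt{U^2/4+4t^2}$, its levels are as follows.

| Atoms | Levels |
|---|---|
| 0 or 4 | $0$ |
| 1 or 3 | $U/2\pm t$ (spin doublets) |
| 2 | $U$ (triplet); $0$ and $U/2\pm R$ (singlets) |

The energy needed to move an excess atom from a dimer to a well is

$$g=\frac U2+t-R.\tag{8}$$

It is positive exactly when $U>3t$, which we now assume. We choose $h=(U-g)/2$. Every cluster then has two ground states and a gap $g/2$.

For a well site, the ground states are the empty and doubly occupied states. For a dimer, they are

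$$|-\rangle=e^\dagger_\uparrow|0\rangle,\qquad |+\rangle=(P_1^\dagger-P_2^\dagger)|-\rangle=o^\dagger_\uparrow e^\dagger_\downarrow|-\rangle,\tag{9}$$

where $e=(c_1+c_2)/\sqrt2$ and $o=(c_1-c_2)/\sqrt2$. Both carry one excess atom. That atom blocks the even $\uparrow$ orbital, so the added pair is odd under reflection:

$$\langle+|P_1^\dagger|-\rangle=-\langle+|P_2^\dagger|-\rangle=\tfrac12.\tag{10}$$

Let $D$ count the excited clusters. Then $H_0\ge E_0+(g/2)D$, where $E_0$ is the ground energy of $H_0$.

For neighboring clusters $p,q$, let $K_{pq}$ be their part of $K$, and let $\Pi_{pq}$ project on their ground states. Let $G_{pq}$ be the inverse of their excitation energy, set to zero on the ground states. The two ground states of a cluster have the same fermion parity, so $\Pi_{pq}K_{pq}\Pi_{pq}=0$. With

$$S_2=\epsilon\sum_{\langle p,q\rangle}\left(G_{pq}K_{pq}\Pi_{pq}-{\rm h.c.}\right),$$

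we obtain

$$e^{S_2}H_{\rm low}e^{-S_2}=H_0+\epsilon\sum_{\langle p,q\rangle}(1-\Pi_{pq})K_{pq}(1-\Pi_{pq})+\epsilon^2\sum_\alpha X'_\alpha+O(\epsilon^3M),\tag{11}$$

where the $X'_\alpha$ are Hermitian and form a local sum of size $O(1)$.

The term of order $\epsilon$ is at least $-C\epsilon D$. Let $\Pi_\alpha$ project on the ground states of the clusters on which $X'_\alpha$ acts. Equation (6), with $A=1-\Pi_\alpha$ and $\lambda=\epsilon$, gives

$$\epsilon^2(X'_\alpha-\Pi_\alpha X'_\alpha\Pi_\alpha)\ge-\epsilon(1-\Pi_\alpha)-C\epsilon^3.$$

Put $\mathcal U=e^{S_2}e^{S_1}$ and $\tilde H=\epsilon^2\sum_\alpha\Pi_\alpha X'_\alpha\Pi_\alpha$. Let $\Pi$ project on the states with $D=N_{\rm h}=0$, all of which have $\Delta N=N_c$. We have shown that

$$\mathcal UH\mathcal U^\dagger\ge E_0+\frac g4(D+N_{\rm h})+\tilde H-C\epsilon^3M,\tag{12}$$

$$\Pi\,\mathcal UH\mathcal U^\dagger\,\Pi=E_0+H_{\rm eff}+O(\epsilon^3M).\tag{13}$$

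Here $H_{\rm eff}$ is the restriction of $\tilde H$ to the range of $\Pi$. Evaluating the commutators in Eq. (11) gives

$$H_{\rm eff}=\epsilon^2\,\Pi(X-KGK)\Pi,\tag{14}$$

where $G$ is the reduced inverse of $H_0-E_0$.

We now compare free energies. Let $Z_{\rm eff}=e^{-\beta F_{\rm eff}}$ be the partition function of $H_{\rm eff}$. Equation (13) and the Peierls inequality give $F\le E_0+F_{\rm eff}+C\epsilon^3M$.

For the opposite bound, note that $\tilde H$ conserves the set $\Gamma$ of excited clusters. At fixed $\Gamma$, it is $H_{\rm eff}$ with $O(|\Gamma|)$ terms of norm $O(\epsilon^2)$ deleted. The trace of $e^{-\beta\tilde H}$ over the corresponding cluster states is therefore at most $(16e^{C\beta\epsilon^2})^{|\Gamma|}Z_{\rm eff}$. Summing over $\Gamma$ and over the occupations of the high sites, Eq. (12) yields

$$e^{-\beta F}\le e^{-\beta E_0+C\beta\epsilon^3M}\left(1+16e^{-\beta g/8}\right)^{2M}Z_{\rm eff}.$$

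Since $T\le\kappa J=O(\epsilon^2)$, we conclude that

$$|F(\theta)-E_0-F_{\rm eff}(\theta)|\le C\epsilon^3M.\tag{15}$$

### D. Effective Hamiltonian

The operators $b_p^\dagger=\Pi\sum_{i\in p}\zeta_iP_i^\dagger\,\Pi$ are hard-core bosons, with occupation numbers $\nu_p=b_p^\dagger b_p$.

Terms of $X$ that move one atom between clusters change cluster parities and drop out of Eq. (14). Apart from the sources, $X$ thus contributes only potentials for the $\nu_p$. For the same reason, both hops in $KGK$ must join the same two clusters. Up to a constant independent of $\theta$,

$$\begin{aligned}H_{\rm eff}={}&-\sum_{\langle p,q\rangle}J_{pq}\left(b_p^\dagger b_q+{\rm h.c.}\right)+\sum_{\langle p,q\rangle}u_{pq}\nu_p\nu_q+\sum_pu_p\nu_p\\&-\eta J\sum_{\rm rows}\left[b_l^\dagger+e^{i(\theta-\pi)}b_r^\dagger+{\rm h.c.}\right].\end{aligned}\tag{16}$$

The real numbers $u_{pq}/J$ and $u_p/J$ are bounded and independent of $\epsilon$. The shift $\theta\to\theta-\pi$ comes from $\zeta_r=-1$. It remains to show that every $J_{pq}$ is positive.

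*Two well sites.* Either atom may hop first, at the cost $U$. Hence $J_{pq}=J$.

*A left well site and a dimer.* The energy denominator is $H_{\rm d}+t$. If the $\uparrow$ atom hops first, the dimer is left in the triplet state. Adding the two orders and using Eq. (10), we find

$$\frac{J_{pq}}{\epsilon^2t^2}=\langle+|c^\dagger_{1\uparrow}(H_{\rm d}+t)^{-1}c^\dagger_{1\downarrow}|-\rangle+\frac1{2(U+t)}.\tag{17}$$

In the basis $|jk\rangle=c^\dagger_{j\uparrow}c^\dagger_{k\downarrow}|0\rangle$,

$$c^\dagger_{1\downarrow}|-\rangle=-\frac{|11\rangle+|21\rangle}{\sqrt2},\qquad c_{1\uparrow}|+\rangle=-\frac{|22\rangle+|21\rangle}{\sqrt2}.$$

The states $|11\rangle-|22\rangle$ and $|21\rangle-|12\rangle$ have energies $0$ and $U$. On the two normalized symmetric combinations, $H_{\rm d}$ is the matrix

$$\begin{pmatrix}0&-2t\\-2t&U\end{pmatrix}.\tag{18}$$

The first term of Eq. (17) is therefore

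$$\frac14\left[\frac{U+6t}{t(U-3t)}-\frac1t+\frac1{U+t}\right],$$

and $J_{pq}$ equals

$$J_1=\frac{3U\epsilon^2t^2}{(U-3t)(U+t)}>0.\tag{19}$$

*A right well site and a dimer.* Under reflection, $|-\rangle$ is even and $|+\rangle$ is odd. The amplitude for transferring a pair thus changes sign. The factor $\zeta_i=-1$ in $b_p^\dagger$ absorbs this sign, and again $J_{pq}=J_1$.

*Two dimers.* The hopping conserves the orbital labels $e$ and $o$. By Eq. (9), an $o_\uparrow$ atom and an $e_\downarrow$ atom must be transferred. In either order, the first hop leaves one dimer in the triplet and the other in $|ee\rangle=\frac12\sum_{j,k}|jk\rangle$. Using Eq. (18), $J_{pq}$ equals

$$J_2=2\epsilon^2t^2\langle ee|(H_{\rm d}+2t)^{-1}|ee\rangle=\frac{\epsilon^2t\,(U+8t)}{2U}>0.\tag{20}$$

## III. Stability of the SFS-junction and π-phase at finite temperatures

Let $m_{\rm J}=N_c^{-1}\sum_{i\in{\rm dimers}}\langle s_i\rangle$ be the magnetization of the junction per row. Our main result is the following.

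**Theorem 1.** *Fix $d\ge2$, $U>3t$, $w\ge1$, $\bar v$, $\eta>0$, and any $\kappa>0$. There are constants $c,C,\epsilon_0>0$, independent of $N_c$, such that the following hold for $\epsilon<\epsilon_0$ and all $0\le T\le\kappa J$.*

*(a) The excess atoms are localized at the junction: $|m_{\rm J}-1|\le C\epsilon$.*

*(b) For every $\theta$,*

$$F(\theta)-F(\pi)\ge JN_c\left[c(1+\cos\theta)-C\epsilon\right].\tag{21}$$

*In particular, $F(\pi)-F(0)\le-cJN_c$.*

*(c) Remove the sources, and fix $N_c$, the $v_i$, and the atom numbers, with $N_\uparrow=N_\downarrow+N_c$ and $0<N_\downarrow<(2w+1)N_c$. For $\epsilon$ below a threshold that may depend on these data, and all $0\le T\le\kappa J$,*

$$\zeta_i\zeta_j\langle P_i^\dagger P_j\rangle>0\tag{22}$$

*for all low sites $i,j$, except when they are the two sites of one dimer. The largest eigenvalue of the matrix $\langle P_i^\dagger P_j\rangle$ is simple, and its eigenvector has the sign $\zeta_i$ on the low sites.*

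Part (b) concerns the exact counterpart of the free energy difference computed in Ref. [6]. Part (c) says that the leading pair wave function changes sign at the junction with no external bias. The polarization is essential for this. In the unpolarized grand canonical ensemble, the auxiliary-field representation [14] expresses $\langle P_i^\dagger P_j\rangle$ as an average of squares, for any potential.

To compare $\kappa J$ with $T_{\rm c}$, note that the bulk of a well is described by the uniform version of Eq. (16), whose intersite couplings are of order $J$. Theorem 2.1 of Ref. [15] states that the Gibbs state is unique and exponentially clustering when $\beta$ times the intersite couplings is below a constant, whatever the on-site terms. The pair model thus has $T_{\rm c}\le\kappa_1J$, where $\kappa_1$ depends only on $d$. For $\kappa>\kappa_1$, Theorem 1 covers its entire superfluid range.

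### A. Magnetization of the junction

The entropy is at most $M\ln4$, so Eq. (15) gives $\langle H\rangle-E_0\le C\epsilon^2M$. By Eq. (12), the expectation of $D+N_{\rm h}$ in the rotated state is $O(\epsilon^2M)$. Undoing the two rotations changes it by $O(\epsilon M)$.

An unexcited dimer has $s_1+s_2=1$, and $M\le2^d(2w+2)N_c$. This proves (a).

### B. Free energy difference

At $\theta=\pi$, no off-diagonal element of Eq. (16) is positive. The diamagnetic inequality then gives $F_{\rm eff}(\theta)\ge F_{\rm eff}(\pi)$; see Ref. [16] for strict ground-state versions. To overcome the error in Eq. (15), we need a difference proportional to $N_c$.

In this subsection we use units $J=1$. Up to a constant, write

$$H_{\rm eff}=\sum_{k=1}^{N_c}h_k(\theta)-\sum_\gamma B_\gamma.$$

Here $h_k$ contains all terms within row $k$. Each $B_\gamma$ belongs to a bond between two rows. By adding a constant, we make all its matrix elements in the occupation basis nonnegative. We have $\sum_\gamma\|B_\gamma\|\le AN_c$, with $A$ independent of $N_c$. Put

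$$\tau=\min\left\{\frac1\kappa,\frac1{16A}\right\}.$$

First consider one row. For a large constant $\Lambda$, expand $e^{-uh_k}=e^{-u\Lambda}e^{u(\Lambda-h_k)}$ in powers of $\Lambda-h_k$. For $u>0$, every matrix element takes the form

$$\langle\boldsymbol\nu|e^{-uh_k(\theta)}|\boldsymbol\nu'\rangle=\sum_{n\in\mathbb Z}a_ne^{in(\theta-\pi)},\qquad a_n\ge0,\tag{23}$$

where $n$ is the net number of pairs supplied by the right source.

The left source and the hopping along the row connect any two configurations, so $a_0>0$. One can also empty the row, insert one pair from the right, and then reach any configuration using the left source and the hopping. Hence $a_1>0$. Moreover,

$$\Big|\sum_na_ne^{in(\theta-\pi)}\Big|\le\sum_na_n-\frac{a_0a_1}{a_0+a_1}(1+\cos\theta).$$

The row has finitely many configurations, and its parameters range over a compact set. There is thus a $c_1\in(0,\frac14]$, common to all rows, such that element by element

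$$|e^{-\tau h_k(\theta)}|\le e^{-\delta}e^{-\tau h_k(\pi)},\qquad\delta=c_1(1+\cos\theta).\tag{24}$$

For every other $u>0$, Eq. (23) still gives $|e^{-uh_k(\theta)}|\le e^{-uh_k(\pi)}$.

Now expand $Z_{\rm eff}(\theta)$ in the Dyson series in the $B_\gamma$. Since $\beta\ge\tau$, the interval $[0,\beta]$ contains $N_\tau=\lfloor\beta/\tau\rfloor\ge\beta/2\tau$ disjoint windows of length $\tau$. Call a combination of a row and a window *quiet* if no $B_\gamma$ acts on that row during that window.

A term with $n$ vertices has at least $N_cN_\tau-2n$ quiet combinations. Each supplies an uninterrupted factor $e^{-\tau h_k(\theta)}$, to which Eq. (24) applies. The modulus of the term is therefore at most $e^{-\delta(N_cN_\tau-2n)}$ times the corresponding nonnegative term at $\theta=\pi$. Resumming, we obtain

$$\begin{aligned}Z_{\rm eff}(\theta)&\le e^{-\delta N_cN_\tau}\,{\rm Tr}\exp\Big[-\beta\Big(\sum_kh_k(\pi)-e^{2\delta}\sum_\gamma B_\gamma\Big)\Big]\\&\le\exp\left[-\delta N_cN_\tau+\beta(e^{2\delta}-1)AN_c\right]Z_{\rm eff}(\pi).\end{aligned}\tag{25}$$

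Since $\delta\le\frac12$, we have $e^{2\delta}-1\le4\delta$. Restoring $J$,

$$F_{\rm eff}(\theta)-F_{\rm eff}(\pi)\ge JN_c\,\frac{c_1}{4\tau}(1+\cos\theta).\tag{26}$$

The case $T=0$ follows by continuity. The error in Eq. (15) is $O(\epsilon JN_c)$ at fixed $w$. This proves (b).

### C. Pair correlations

Set $\eta=0$ and fix the system. The number of bosons in Eq. (16) is now $N_\downarrow$. The cluster lattice is connected and is neither empty nor full.

By the Perron-Frobenius theorem, $e^{-\beta H_{\rm eff}}$ has strictly positive elements in this sector, and the ground state is unique and positive. Thus $\langle b_p^\dagger b_q\rangle_{\rm eff}$ is positive and continuous for $T/J\in[0,\kappa]$.

To transfer this to Eq. (1), add $\xi J(P_i^\dagger P_j+{\rm h.c.})$ to $H$. For a fixed system and low sites $i,j$, this is one more term of $X$. Equations (12) and (13) hold in each sector of fixed $N_\uparrow,N_\downarrow$, and the states outside the range of $\Pi$ lie higher by an amount of order $g$. Hence $(F-E_0-F_{\rm eff})/J\to0$ as $\epsilon\to0$, uniformly in $T/J\in[0,\kappa]$.

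Along any sequence with $\epsilon\to0$ and $T/J$ convergent, the functions $(F-E_0)/J$ are concave in $\xi$. Their limit is differentiable at $\xi=0$; at zero temperature this follows from the uniqueness of the ground state. Their slopes therefore converge. By compactness, the correlations converge uniformly in $T/J$.

For $i\in p$ and $j\in q\ne p$, Eq. (10) gives

$$\zeta_i\zeta_j\langle P_i^\dagger P_j\rangle\to r_ir_j\langle b_p^\dagger b_q\rangle_{\rm eff}>0,\tag{27}$$

where $r_i=1$ in the wells and $r_i=\frac12$ on the dimers. The diagonal entries also have positive limits.

The entry joining the two sites of a dimer tends to zero, because $P_1|+\rangle$ and $P_2|+\rangle$ are orthogonal and $P_{1,2}|-\rangle=0$. Entries involving high sites tend to zero because $\langle N_{\rm h}\rangle\to0$.

On the low sites, the limiting matrix $\zeta_i\zeta_j\langle P_i^\dagger P_j\rangle$ is thus nonnegative and irreducible. Its largest eigenvalue is simple, with a positive eigenvector. Both properties persist for small $\epsilon$, which proves (c).

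### D. Long-range order

A variant of the geometry shows that the sign change occurs in a true condensate. Take $d=3$ and $\eta=0$. Let the clusters form a periodic $\ell\times\ell\times\ell$ lattice, with $\ell$ even, in which two opposite planes consist of dimers. Set $\Delta N=2\ell^2$. Let $\zeta_i=\pm1$ distinguish the two wells, each taken together with the dimer sites facing it.

**Theorem 2.** *For $U>3t$, the $v_i$ and the heights of the high sites next to the dimers can be chosen so that, for some $\kappa_0>0$ and every fixed $T/J\in(0,\kappa_0]$,*

$$\liminf_{\ell\to\infty}\,\lim_{\epsilon\to0}\ \ell^{-6}\sum_{i,j\ {\rm low}}\zeta_i\zeta_j\langle P_i^\dagger P_j\rangle>0.\tag{28}$$

*Proof.* Give a high site the height $W/\alpha$, and count it with weight $\alpha$ in $S_1$ and in $z_i$. Section II is unchanged, except that the hopping across this site is multiplied by $\alpha$. Choose $\alpha^2=J/J_1$ on the well-dimer links and $\alpha^2=J/J_2$ on the dimer-dimer links. Then all $J_{pq}$ equal $J$. Choose the $v_i$ to make $\Pi X\Pi$ constant.

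The low sites form a bipartite lattice, so $H_0+\epsilon K$ has the $SU(2)$ pairing symmetry of Yang and Zhang [17]. Each cluster doublet is a spin $\frac12$ of this symmetry, with raising operator $S_p^+=(-1)^pb_p^\dagger$. Here $(-1)^p$ is the sublattice sign of the cluster.

Each bond term of Eq. (14) is invariant, and so is a multiple of $\mathbf S_p\cdot\mathbf S_q$ plus a constant. Comparing with the hopping in Eq. (16) gives

$$H_{\rm eff}=2J\sum_{\langle p,q\rangle}\mathbf S_p\cdot\mathbf S_q+{\rm const}.$$

By the convergence argument of Sec. III C, the sum in Eq. (28) tends to $\sum_{p,q}(-1)^{p+q}\langle S_p^+S_q^-\rangle_{\rm eff}$.

For the spin-$\frac12$ Heisenberg antiferromagnet on even cubic tori, the staggered correlation sum is at least a positive constant times $\ell^6$, at all sufficiently low temperatures and large $\ell$ [18]. By isotropy, this holds for the transverse components, which gives Eq. (28). ∎

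### E. Disappearance of the SFS-junction

We return to the original geometry, with only $\Delta N=N_c$ fixed, and now keep $T>0$ fixed as $\epsilon\to0$. The high sites become empty and the clusters decouple.

The rows are then identical and independent, apart from the constraint on $\Delta N$. For $N_c\to\infty$, the equivalence of ensembles for independent variables replaces this constraint by a field $h$. The spectra in Sec. II C give the partition functions of a well site and a dimer:

$$\begin{aligned}Z_{\rm w}={}&2+2e^{-\beta U/2}\cosh\beta h,\\Z_{\rm d}={}&3+2e^{-\beta U/2}\cosh\beta R+8e^{-\beta U/2}\cosh\beta t\cosh\beta h\\&+e^{-\beta U}(1+2\cosh2\beta h).\end{aligned}$$

In this limit, the magnetization at every temperature is exactly

$$m_{\rm J}=T\,\partial_h\ln Z_{\rm d},\qquad m_{\rm J}+2wT\,\partial_h\ln Z_{\rm w}=1.\tag{29}$$

The left side of the second equation is strictly increasing in $h$, so the solution is unique.

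For long wells, let $w\to\infty$ at fixed $we^{-\beta g}$, and put $h=R-t+u/\beta$. Only the states $|\pm\rangle$ and the lowest singlet survive in $Z_{\rm d}$. Equation (29) becomes

$$\frac{1-m_{\rm J}}{m_{\rm J}}=\frac{e^{-u}}2,\qquad1-m_{\rm J}=we^{-\beta g}e^{u}.$$

Eliminating $u$ gives a law of the Saha form,

$$\frac{(1-m_{\rm J})^2}{m_{\rm J}}=\frac w2\,e^{-g/T}.\tag{30}$$

The junction thus loses half its magnetization at

$$T_{\rm SFS}\simeq\frac g{\ln w}.\tag{31}$$

For $U=4t$, we have $g=(3-2\sqrt2)t\simeq0.17t$. At fixed $w$, this crossover temperature stays finite as $\epsilon\to0$, while $T_{\rm c}$ is of order $\epsilon^2$.

For $U<3t$, Eq. (29) instead gives $h\to U/2$ and $m_{\rm J}\to0$ as $T\to0$, because the singlet then lies below $|\pm\rangle$. The threshold $U=3t$ for magnetizing this junction is therefore sharp.

## IV. Summary

We have proved that a spin-independent potential can produce an SFS-junction and a π-phase in the polarized attractive Hubbard model at finite temperatures, with all pairing fluctuations included. The result holds in every dimension $d\ge2$, for every $U>3t$, and for any junction area. The mean-field π-phase of Ref. [6] ends at $0.22T_{\rm c}$. For a sufficiently deep superlattice, the present one has no transition to the 0-phase anywhere in the superfluid range. Its magnetization survives to the higher temperature given by Eq. (31).

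These conclusions concern the potential (2), and do not determine the fluctuation corrections for the Gaussian barrier of Ref. [6]. The gain is in the ratio $T/T_{\rm c}$, since $T_{\rm c}$ itself decreases with the depth of the superlattice. The required depth depends on $w$ and $\kappa$, and we have not estimated it numerically. In Theorem 1(c) it also depends on $N_c$, and in Theorem 2 the deep-lattice limit precedes the thermodynamic limit. Bounds uniform in the length of the wells, and the sign of the pair correlations between $\kappa J$ and $T_{\rm SFS}$, remain open.
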